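\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bpr}{\noindent{\em Proof. }}
\newcommand{\epr}{\hfill$\square$\par}

\begin{document}

\title{\bf Recognizing Triangle-Free Degree Sequences is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent
A {\em realization} of $d\in\Z_+^n$ is a simple graph on $[n]$ in which each vertex $i$ has
degree $d_i$. Let $\omega(d)$, $\alpha(d)$, and $\chi(d)$ be the least clique number,
independence number, and chromatic number of a realization of $d$. In particular,
$\omega(d)\leq2$ says that $d$ is the degree sequence of a triangle-free graph.
Can this be tested in polynomial time? The existence of a realization can, by
Erd\H{o}s and Gallai \cite[1960]{EG}, and so can the existence of one which {\em contains} a
clique of given size, by A.R. Rao \cite[1979]{Ra}. For {\em avoiding} cliques or independent
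sets there are necessary conditions, such as those of Erd\H{o}s \cite[1970]{Er},
Murphy \cite[1991]{Mu}, and Favaron, Mah\'eo, and Sacl\'e \cite[1991]{FMS}.
Bauer, Hakimi, Kahl, and Schmeichel \cite[2008]{BHKS} conjectured that $\alpha(d)$ is hard to
compute (see also \cite[2016]{GHR}), and Wang \cite[2026]{W2} treats the triangle-free case by
exhaustive generation. The study of $\chi(d)$ goes back to S.B. Rao \cite[1981]{Rb}, and
Wang \cite[2021]{W1} asks for the complexity of deciding $\chi(d)\leq k$.

We prove the conjecture, already for deciding $\alpha(d)\leq2$, and answer the last question
when $k$ is part of the input. We do not treat $\chi(d)\leq k$ for fixed $k$;
for $k=2$ see \cite[2022]{BBPR} and \cite[2025]{Mi}.

The method comes from the hardness proof of Deza, Levin, Meesum, and Onn \cite[2019]{DLMO} for
$3$-hypergraphs: superimpose the instance on the degree sequence of an extremal structure, and
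let a weighted count force that structure into every realization. We apply it to a bipartite
staircase, leaving some slack in the counts, and then to a blown-up pentagon, leaving none.
Nearly tight staircases were used in a reduction by Chrobak and D\"urr \cite[2001]{CD}.
Excluding bipartite graphs by parity, so that the pentagon becomes extremal, is an idea from
the study of regular Tur\'an numbers \cite[2020]{CT}, \cite[2023]{CJK}.

We begin with triangles.

\vskip.2cm
\noindent{\bf Theorem 1:}
Deciding whether $d\in\Z_+^n$ has a triangle-free realization is NP-complete.

\vskip.2cm
\bpr
A realization is a certificate whose degrees and triples can be checked in time $O(n^3)$,
which gives membership in NP. For hardness we need two known theorems.

The first is due to H\"aggkvist \cite{Ha}: if a triangle-free graph on $n$ vertices has minimum
degree greater than $3n/8$, then its vertices can be split into possibly empty classes
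$V_0,\dots,V_4$, indexed modulo $5$, so that every edge joins two consecutive classes.

The second is due to Gale \cite{Ga} and Ryser \cite{Ry}: vectors $y\in\Z_+^u$, $z\in\Z_+^v$ with
equal sums are the degrees of the two sides of a bipartite graph if and only if, for all $k$, any
$k$ entries of $y$ sum to at most $\sum_j\min(z_j,k)$. This condition holds whenever
$$0.4v\leq y_i\leq0.6v\quad\mbox{and}\quad 0.4u\leq z_j\leq0.6u\quad\mbox{for all }i,j.\eqno(*)$$
Indeed, $\sum_j\min(z_j,k)$ is the total sum if $k\geq0.6u$, and is at least $\frac23kv$ otherwise.

For a multiset $X$ of integers put $\Phi_X(v):=\sum_{r\in X}\max(r-v,0)$.
The reduction passes through five problems, in which all numbers are integers written in unary.

\begin{itemize}
\item[(1)] Given positive $a_1,\dots,a_s,b$ and $m\geq2$ with $\sum a_i=mb$, can $[s]$ be split
into $m$ parts so that the $a_i$ in each part sum to $b$ ?

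\item[(2)] Given pairs $P_{j,x}$ of possibly equal integers for $0<j<m$, $1\leq x\leq w$, with
$m\geq2$, and given $\gamma_0,\dots,\gamma_w\geq0$ with $\gamma_0=\gamma_w=0$, are there integers
$h_{j,x}$ for $0<j<m$, $0\leq x\leq w$, with
$h_{j,x}-h_{j,x-1}\in P_{j,x}$ and $0\leq h_{1,x}\leq\dots\leq h_{m-1,x}\leq\gamma_x$ ?

\item[(3)] Given a nonempty multiset $R$ of positive integers, $l_0>\dots>l_T=0$ and
$0=k_0<\dots<k_T$ with $l_0,k_T\geq\max R$, and $c_0,\dots,c_T$ with $c_0+c_T=0$, is there
$X\subseteq R$ with $\Phi_X(l_t)-\Phi_X(k_t)\leq c_t$ for all $t$ ?

\item[(4)] Given disjoint sets $R,Y,Z$ and $e\in\Z_+^{R\cup Y\cup Z}$, are there $X\subseteq R$
and a realization of $e$ in which every edge joins $X$ to $Y$, or $Y$ to $Z$, or $Z$ to
$R\setminus X$ ?

\item[(5)] Given $d\in\Z_+^n$, does $d$ have a triangle-free realization?
\end{itemize}

Since (1) contains $3$-partition, it is NP-hard with unary input \cite{GJ}.
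In the four reductions below, all sizes and numbers are polynomially bounded.

\vskip.2cm
{\em From (1) to (2).} Let $B:=mb$ and $w:=2s+1$. For $i\in[s]$ put
$$P_{j,2i-1}:=\{0,3B\},\quad P_{j,2i}:=\{0,a_i-3B\},\quad P_{j,w}:=\{-jb,-jb\},\quad
\gamma_{2i-1}:=4B,\quad\gamma_{2i}:=B.$$
A solution of (1) amounts to a chain $I_1\subseteq\dots\subseteq I_{m-1}\subseteq[s]$ with
$\sum_{i\in I_j}a_i=jb$. Given such a chain, start at $h_{j,0}:=0$ and take the steps
$3B,\,a_i-3B$ for $i\in I_j$, the steps $0,0$ for $i\notin I_j$, and finally the step $-jb$.
This solves (2). Conversely, in a solution of (2) we have $|h_{j,2i}-h_{j,2i-2}|\leq B$, so the
two steps belonging to $i$ are either $3B,\,a_i-3B$ or $0,0$. Let $I_j$ consist of the $i$ of the
first kind. Then $I_j=\{i:h_{j,2i-1}>B\}$, so these sets form a chain, and $h_{j,0}=h_{j,w}=0$
gives $\sum_{i\in I_j}a_i=jb$.

\vskip.2cm
{\em From (2) to (3).} Let $A\geq1$ be the least integer bounding all $\gamma_x$ and the absolute
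values of all members of the pairs, and put
$$L:=7A,\qquad U:=L(m+2)w,\qquad q:=2mwU,\qquad N:=2q^2.$$
We lay out the odd rows upwards from $0$ at scale $\lambda_j:=q$, and the even rows downwards from
$N$ at scale $\lambda_j:=q+1$. That is, for $0\leq j\leq m$ and $0\leq x\leq w$ let
$$p_j(x):=qL\big((j-1)w+2x\big)\quad(j\mbox{ odd}),\qquad
p_j(x):=N-(q+1)L(jw+2x)\quad(j\mbox{ even}).$$
Then $p_j(w)=p_{j+2}(0)$, and all odd rows lie below all even rows since $(2q+1)U<N$.
For $0<j<m$ and $1\leq x\leq w$, call the interval between $p_j(x-1)$ and $p_j(x)$ a {\em cell}.
It has length $2L\lambda_j$. If $\mu$ is its midpoint, put into $R$ the two numbers
$\mu+(-1)^j\lambda_j\pi$ with $\pi\in P_{j,x}$; both lie inside the cell.
Row $0$ lies above all cells, and row $m$ lies between the cells of the odd rows and those of the
even rows. Let $O$ be the set of midpoints, and for $X\subseteq R$ write $f:=\Phi_X-\Phi_O$.
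We impose, for $0\leq x\leq w$, the inequalities
$$f(p_j(x))-f(p_{j+1}(x))\ \leq\
\begin{cases}\gamma_x,&0\leq j<m-1,\\ (q+1)\gamma_x,&j=m-1.\end{cases}\eqno({\rm a})$$
Those indexed by $(j,w)$ and $(j+2,0)$ coincide. List the distinct pairs
$(l,k)=(p_j(x),p_{j+1}(x))$ by decreasing $l$. Then $l$ strictly decreases and $k$ strictly
increases, from $(N,0)$ to $(0,p_2(0))$. The first inequality reads $-\sum X\leq-\sum O$ and the
last reads $\sum X\leq\sum O$. Thus (a) is an instance of (3).

Let $[v,v']$ be the cell indexed by $(j,x)$. If $X$ has exactly one number in each cell above it,
then
$$f(v)-f(v')\ =\ \sum_{r\in X\cap[v,v']}(r-v)\ -\ L\lambda_j.\eqno({\rm b})$$
If $X$ also has exactly one number in this cell, the one given by $\pi\in P_{j,x}$, then for
either parity of $j$,
$$f(p_j(x))-f(p_j(x-1))\ =\ \lambda_j\pi.\eqno({\rm c})$$

Let $h$ solve (2), put $h_{0,x}:=h_{m,x}:=0$, and let $X$ contain from each cell the one number
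given by $\pi=h_{j,x}-h_{j,x-1}$. Then $f$ vanishes above the cells and is constant between the odd
and the even cells, and by (c) its total change along each row is zero. Hence
$f(p_j(x))=\lambda_jh_{j,x}$ for all $j,x$. Now (a) follows from
$0\leq h_{1,x}\leq\dots\leq h_{m-1,x}\leq\gamma_x$.

Conversely, let $X$ satisfy (a). The members of $R$ and $O$ have the form $qu$ in odd rows and
$N-(q+1)u$ in even rows, with integers $0<u<U$. Therefore
$$0\ =\ \sum X-\sum O\ =\ \big(\nu N-(q+1)\xi\big)+q\eta,\qquad |\xi|,|\eta|<q,$$
where the bracket is the contribution of the even rows, in which $X$ has $\nu$ more members than
$O$. As $(2q+1)(q-1)<N$ we get $\nu=0$. Then $q$ divides $\xi$, so $\xi=0$.
It follows that $f$ vanishes on row $m$, as it does on row $0$. Summing (a) over $j$ from either
end gives
$$|f(p_j(x))|\ \leq\ (m+q+1)\gamma_x\ \leq\ 2q\gamma_x.$$
So the left side of (b) has absolute value at most $4qA$. The right side is $-7A\lambda_j$ if $X$
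has no number in the cell, and at least $5A\lambda_j$ if it has both. By induction from the top,
$X$ has exactly one number in every cell. Since $f(p_j(0))=0$, equation (c) shows that the
$h_{j,x}:=f(p_j(x))/\lambda_j$ are integers with the required steps. Also $|h_{j,x}|\leq2A$ and
$h_{0,x}=0$. For $j<m-1$, inequality (a) gives $q(h_{j,x}-h_{j+1,x})\leq3A<q$, so
$h_{j,x}\leq h_{j+1,x}$. For $j=m-1$ it gives $h_{m-1,x}\leq(1+1/q)\gamma_x<\gamma_x+1$.
Hence $h$ solves (2).

\vskip.2cm
{\em From (3) to (4).} Let $C:=\sum R+\max|c_t|$ and $\Lambda:=40C$. Multiply the members of $R$
and all $l_t,k_t,c_t$ by $\Lambda$, which does not affect the answer, and keep the same names for
the scaled data. Regard the members of $R$ as vertices, and let $Y$ and $Z$ be the unions of the
blocks
$$Y_t:=\{y_i:l_t<i\leq l_{t-1}\},\qquad Z_t:=\{z_i:k_{t-1}<i\leq k_t\},\qquad t=1,\dots,T,$$
whose sizes are positive multiples of $\Lambda$. Give weight $t$ to the vertices of $Y_t$ and
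weight $-t$ to those of $Z_t$. As in \cite{DLMO}, split the pairs $yz$ into $S_-,S_0,S_+$ by the
sign of their total weight. In $S_+$ the vertices of $Y_t$ have degree $k_{t-1}$ and those of $Z_t$
have degree $l_t$. Let $\varepsilon$ equal $(c_t-c_{t-1})/\Lambda$ on some $\Lambda$ vertices of
$Y_t$ and $0$ on the others, so that $|\varepsilon|\leq2C$. For $r\in R$, $y_i\in Y_t$, and
$z_i\in Z_t$ define the nonnegative integers
$$e(r):=r,\qquad e(y_i):=k_{t-1}+\tfrac12|Z_t|+\varepsilon(y_i),\qquad
e(z_i):=l_t+\tfrac12|Y_t|+|\{r\in R:r\geq i\}|.$$

Take a solution of (4), and put $Y^t:=Y_1\cup\dots\cup Y_t$ and $Z^t:=Z_1\cup\dots\cup Z_t$.
Subtract the degree sum of $Y^t$ from that of $Z^t$. Edges between these two sets cancel.
Since $|Z^t|=k_t$ and $|Y\setminus Y^t|=l_t$, the other edges between $Y$ and $Z$ contribute at
most $k_tl_t$. A vertex $r\in R\setminus X$ has at most $\min(r,k_t)$ neighbors in $Z^t$, and a
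vertex $r\in X$ has at least $\max(r-l_t,0)$ neighbors in $Y^t$. Comparing with the definition of
$e$,
$$k_tl_t+\sum_{r\in R}\min(r,k_t)-(c_t-c_0)\ \leq\
k_tl_t+\sum_{r\in R\setminus X}\min(r,k_t)-\Phi_X(l_t),$$
with equality for $t=T$. This says that $\sum X+\Phi_X(l_t)-\Phi_X(k_t)\leq c_t-c_0$.
The equality for $t=T$ gives $2\sum X=c_T-c_0=-2c_0$, and so $X$ solves (3).

Conversely, let $X$ solve (3), with slacks $\sigma_t:=c_t-\Phi_X(l_t)+\Phi_X(k_t)$. These are
multiples of $\Lambda$ between $0$ and $C\Lambda$, and $\sigma_0=\sigma_T=0$ because
$\sigma_0+\sigma_T=0$. Join each $r\in X$ to $y_1,\dots,y_r$ and each $r\in R\setminus X$ to
$z_1,\dots,z_r$. Take all of $S_+$. From $S_-$ take, for each $0<t<T$, a
$(\sigma_t/\Lambda)$-regular bipartite graph between $\Lambda$ vertices of $Y_t$ and $\Lambda$
vertices of $Z_{t+1}$. A vertex of $Y_t$ now lacks $\frac12|Z_t|$ edges and a vertex of $Z_t$ lacks
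$\frac12|Y_t|$ edges, up to an error of at most $4C=\Lambda/10$. The totals lacking in $Y_t$ and in
$Z_t$ exceed $\frac12|Y_t||Z_t|$ by, respectively,
$$c_t-c_{t-1}-\Phi_X(l_t)+\Phi_X(l_{t-1})-\sigma_t\qquad\mbox{and}\qquad
\Phi_X(k_{t-1})-\Phi_X(k_t)-\sigma_{t-1}.$$
These agree by the definition of the slacks. By $(*)$ the lacking edges can be supplied between
$Y_t$ and $Z_t$, that is, from $S_0$. The resulting graph solves (4).

\vskip.2cm
{\em From (4) to (5).} Let $K$ be the least odd integer exceeding $|R|+|Y|+|Z|+\sum_ve(v)$.
Take disjoint sets $U_0$, $U_1\supseteq R$, $U_2\supseteq Y$, $U_3\supseteq Z$, extend $e$ by zero
to the new vertices, and let $d:=g-e$, where
$$\begin{array}{c|cccc}
 &U_0&U_1&U_2&U_3\\ \hline
\mbox{size}&19K&44K&27K&27K\\
\mbox{value of }g&44K&46K&48K&50K
\end{array}$$
Thus $n=117K$, we have $0\leq e(v)<K$ for all $v$, and $e$ has fewer than $K$ nonzero entries.

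Given a solution of (4), split $U_1$ into $V_1\supseteq X$ of size $21K$ and
$V_4\supseteq R\setminus X$ of size $23K$, and let $V_i:=U_i$ for $i=0,2,3$. Joining $V_i$
completely to $V_{i+1}$ for each $i$ modulo $5$ gives a triangle-free realization of $g$.
It contains the graph solving (4), and deleting the edges of that graph leaves a realization of $d$.

Conversely, let $G$ be a triangle-free realization of $d$. If $G$ were bipartite, each side would
carry half of the sum of $d$. The sum of $g$ over a side would then differ from
$\frac12\sum_vg(v)=2753K^2$ by less than $K$. But the former is an even multiple of $K$ and the
latter an odd one. So $G$ is not bipartite. Its minimum degree is $44K>3n/8$, so H\"aggkvist's
theorem provides classes $V_0,\dots,V_4$, none of which can be empty. The number
$o_i:=|V_{i-1}|+|V_{i+1}|$ is at least the degree of every vertex of $V_i$. Hence $o_i\geq44K$ and
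$$|V_i|\ =\ n-o_{i+2}-o_{i+3}\ \leq\ 29K.\eqno({\rm d})$$
Some vertex has degree $50K$. More than $53K$ vertices have degree at least $48K$, and they meet at
least two classes. More than $97K$ have degree at least $46K$, and they meet at least four.
So the $o_i$, in nonincreasing order, are at least $50K,48K,46K,46K,44K$. Since
$$\sum_io_i\ =\ 2n\ =\ (50+48+46+46+44)K,$$
all five bounds are attained. Rotate the indices so that $o_0=44K$. Then $V_0\subseteq U_0$, so
$|V_0|\leq19K$, and (d) forces $\{o_2,o_3\}=\{48K,50K\}$. After a reflection if needed,
$$(o_0,\dots,o_4)=(44,46,48,50,46)K,\qquad (|V_0|,\dots,|V_4|)=(19,21,27,27,23)K.$$
Degrees in $U_3$ exceed $49K$, so $U_3=V_3$. Degrees in $U_2$ exceed $47K$, so $U_2=V_2$.
Also $U_0=V_0$, and so $U_1=V_1\cup V_4$. The pairs between consecutive classes which are
{\em not} edges of $G$ therefore form a realization of $g-d=e$. In it all new vertices are isolated,
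so together with $X:=R\cap V_1$ it solves (4).
\epr

\vskip.2cm
The conjecture of \cite{BHKS} follows, for every value of $k$ but the trivial one $k=1$.

\vskip.2cm
\noindent{\bf Corollary:}
For each fixed $k\geq2$, deciding $\omega(d)\leq k$ and deciding $\alpha(d)\leq k$ are NP-complete.

\vskip.2cm
\bpr
Both problems lie in NP because $k$ is fixed. Add $k-2$ to each entry of $d\in\Z_+^n$ and append
$k-2$ entries equal to $n+k-3$. The realizations of the new sequence $d'$ are the joins of the
realizations of $d$ with a clique of size $k-2$, so $\omega(d')\leq k$ exactly when
$\omega(d)\leq2$. Taking complements of graphs exchanges $\omega$ and $\alpha$.
\epr

\vskip.2cm
We turn to colorings, where the extremal structure is a staircase attached to a union of cliques.

\vskip.2cm
\noindent{\bf Theorem 2:}
Given $d\in\Z_+^n$ and $k$, deciding whether $\chi(d)\leq k$ is NP-complete.

\vskip.2cm
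\bpr
A colored realization is a certificate. Taking complements, we ask instead for a realization whose
vertices can be split into at most $k$ cliques. We start from the NP-complete exact cover problem
\cite{GJ}: given $3$-subsets $\tau_1,\dots,\tau_s$ of $E:=\{2,\dots,3m+1\}$, with $1\leq m\leq s$,
are some $m$ of them pairwise disjoint? Put
$$k:=2s+1,\qquad T:=3m+s+3,\qquad z_i:=5s^2(s+1-i),\qquad n_i:=5s^3+3iT.$$
Let $W$ be the disjoint union of the following sets $W_1,\dots,W_k$, where $i$ ranges over $[s]$.
\begin{itemize}
\item $W_{2i-1}$ has $n_i$ vertices. Of these, $z_i$ get label $0$, another $T-2$ get the labels
$1,\dots,T-2$, another three get the labels $t-1$ for $t\in\tau_i$, and the rest get label $T-1$.
A vertex $v$ with label $\rho$ has $d_v:=n_i+\rho$.
\item $W_{2i}$ has $n_i+T+1$ vertices. Of these, $z_i$ get label $0$, three get the labels
$t\in\tau_i$, and the rest get label $T-1$. A vertex $v$ with label $\rho$ has $d_v:=n_i+T+\rho$.
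\item $W_k$ has $n_{s+1}$ vertices, each with $d_v:=n_{s+1}+T-1$.
\end{itemize}
For a partition of $W$, let $x_v:=d_v+1-|Q|$, where $Q$ is the part containing $v$, and let
$F(t):=\sum_{v\in W}\min(x_v,t)$. For $I\subseteq[s]$ let ${\cal Q}_I$ be the partition obtained
from $W_1,\dots,W_k$ by moving one vertex with label $0$ from $W_{2i}$ to $W_{2i-1}$ for each
$i\in I$, and let $F_I$ be its function $F$. In ${\cal Q}_I$ we have $0\leq x_v\leq T$.
The move for $i$ changes $x_v$ from $\rho+1$ to $\rho$ on $W_{2i-1}$, from $0$ to $T$ at the moved
vertex, and from $\rho$ to $\rho+1$ on the rest of $W_{2i}$. Counting the labels below $t$ gives
$$F_I(t)=F_\emptyset(t)-|\{i\in I:t\in\tau_i\}|\quad(0\leq t<T),\qquad
F_I(T)=F_\emptyset(T)+2T|I|.\eqno({\rm e})$$
Let $F^*(t)$ be $F_\emptyset(t)-1$ for $t\in E$, be $F_\emptyset(T)+2Tm$ for $t=T$, and be
$F_\emptyset(t)$ otherwise. Complete $d$ with vertices $u_1,\dots,u_T$, where $u_t$ has degree
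$T-1+F^*(t)-F^*(t-1)$.

If $I$ is an exact cover then $F_I=F^*$. Make each part of ${\cal Q}_I$ a clique, make
$\{u_1,\dots,u_T\}$ a clique, and join each $v\in W$ to $u_1,\dots,u_{x_v}$. This realizes $d$.
As $x_v=T$ on $W_k$, the set $W_k\cup\{u_1,\dots,u_T\}$ is a single clique, so $k$ cliques suffice.

Conversely, take a realization covered by at most $k$ cliques. Restricting to $W$, and splitting
cliques if needed, we get a partition of $W$ into $k$ nonempty cliques with
$|Q_1|\leq\dots\leq|Q_k|$. Each $v\in W$ has exactly $x_v$ neighbors outside its part, and
$u_1,\dots,u_t$ send at least $F^*(t)$ edges to $W$. Hence
$$x_v\geq0\quad(v\in W),\qquad F(t)\geq F^*(t)\quad(1\leq t\leq T).\eqno({\rm f})$$
From now on we use only (f), and not the graph. If $d_v<d_{v'}$ and $v$ lies in a later part than
$v'$, exchange them. Their new $x$-values have the same sum as the old ones and lie between them,
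so (f) persists by concavity. We may thus assume that $Q_1,\dots,Q_k$ are consecutive intervals in
an ordering of $W$ by nondecreasing degree. The sets $W_1,\dots,W_k$ are such intervals too.

For $j\leq2s$ let $b_j$ be one more than the least degree in $W_j$, so that
$b_{2i-1}=|W_{2i-1}|+1$ and $b_{2i}=|W_{2i}|$. Then $|Q_j|\leq b_j$ by induction on $j$. Indeed, the
earlier parts reach at most $s$ vertices into $W_j$, which begins with more than $s$ vertices of
label $0$. So the first vertex $v$ of $Q_j$ has $d_v<b_j$, and $x_v\geq0$ gives the bound.
Call $b_j-|Q_j|$ the {\em deficit} of $Q_j$, and call $Q_j$ {\em full} if its deficit is zero.

A part meeting $W_1\cup\dots\cup W_{2i}$ has at most $n_i+2T<n_{i+1}-s$ vertices. Since
$|Q_k|\geq n_{s+1}-s$, we get $Q_k\subseteq W_k$, so the deficits sum to at most $s$.
Then $|Q_{2i+1}|\geq n_{i+1}-s$ for all $i\in[s]$, so $Q_1,\dots,Q_{2i}$ cover
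$W_1\cup\dots\cup W_{2i}$ and their deficits sum to at most $i$. Hence the number $\phi_i$ of full
parts among them is at least $i$. Each $Q_j$ misses at most $s$ vertices at either end of $W_j$,
and if it is full then its vertices of label $0$ from $W_j$ have $x_v=0$. Counting the vertices
with $x_v=0$, and using (f) for $t=1$, we find
$$5s^2\sum_{i=1}^s\phi_i-4s^2\ \leq\ |W|-F(1)\ \leq\ |W|-F_\emptyset(1)\ =\ \sum_{i=1}^sz_i\ =\
5s^2\sum_{i=1}^si.$$
This forces $\phi_i=i$ for all $i$. So exactly one of $Q_{2i-1},Q_{2i}$ is full, and since the total
deficit is at most $s$, the other has deficit $1$. The partition is therefore some ${\cal Q}_I$.
By (e) and (f), the triples indexed by $I$ are pairwise disjoint and $|I|\geq m$.
\epr

\end{document}
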